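\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ThmMain}{Theorem \ref{main}}
\newtheorem*{ThmTwo}{Theorem \ref{two}}
\newtheorem*{ThmHalt}{Theorem \ref{halt}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\RS}{\mathrm R}
\newcommand{\sW}{\overline W}

\title{Finite configurations in generalized affine buildings:\\ The transfer principle and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Affine buildings come in three degrees of generality. There are the simplicial ones, the Euclidean buildings of Bruhat and Tits \cite{BT,Tits86}, whose apartments are real vector spaces, and the generalized affine buildings of Bennett \cite{Bennett}, where an ordered abelian group $\Lambda$ replaces $\R$. One reason to study the last class is that it contains all ultraproducts of Euclidean buildings \cite{KT,SS}.

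Its theory has grown by proving real theorems again over $\Lambda$, as Hitzelberger did for residues, automorphisms and Kostant convexity \cite{Hit}. One may ask whether there is a transfer principle behind this. Is every generalized affine building contained in an ultraproduct of Euclidean ones? For $\Lambda$-trees the answer is yes, since finitely many points span a finite tree whose edges can be given rational lengths; compare \cite{Chiswell}. We answer the question for all irreducible crystallographic types. As in \cite{Hit}, buildings are not assumed to be thick.

\begin{ThmMain}
Let $\RS$ be an irreducible crystallographic root system.
\begin{enumerate}
\item If $\RS$ has rank at most two, every generalized affine building of type $\RS$ embeds in an ultraproduct of thick simplicial buildings of type $\RS$.
\item If $\RS$ has rank at least three, some generalized affine building of type $\RS$ embeds in no ultraproduct of Euclidean buildings of type $\RS$. Such a building exists in every recursively axiomatized class that contains the Euclidean buildings of type $\RS$.
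\end{enumerate}
\end{ThmMain}

So, as far as finite sets of points are concerned, Bennett's axioms capture real geometry exactly in dimension two. From dimension three on they do not, and no effective list of further first order axioms repairs this.

Both parts come from results on the vector valued distances between finitely many points. A \emph{system} is a finite Boolean combination of rational linear inequalities in such distances. For the side lengths of a polygon in a thick Euclidean building, Kapovich, Leeb and Millson \cite{KLM} showed that the possible values form a polyhedral cone. We prescribe conditions on all mutual distances.

\subsubsection*{Dimension two}

\begin{ThmTwo}
Let $\RS$ have rank two. For every $n$ one can compute a system $\Sigma_n$ that holds for all $n$-tuples in all generalized affine buildings of type $\RS$. Every real solution of $\Sigma_n$ occurs in a Euclidean building, and a positive multiple of every rational solution occurs in a thick simplicial building.
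\end{ThmTwo}

In particular the possible distances between $n$ points form a semilinear set. The proof starts from a covering lemma of \cite{Hit}. It ends with a free construction of the kind used by Tits for generalized polygons, by Ronan \cite{Ronan86}, and by Berenstein and Kapovich \cite{BK}.

\subsubsection*{Higher dimensions}

\begin{ThmHalt}
Let $\RS$ have rank at least three. From a two-counter machine $M$ one can compute a system that is solvable in a Euclidean building of type $\RS$ if and only if $M$ halts.
\end{ThmHalt}

Hence the systems valid in all Euclidean buildings of type $\RS$ cannot even be enumerated. The direction of the reduction matters. A reduction from a word problem, such as Macintyre's for skew fields \cite{Mac}, would give undecidability, but would not distinguish $\R$ from $\Lambda$. We use the archimedean property to force a computation to stop.

The encoding of counter machines goes back to Gurevich \cite{Gurevich}, and Kharlampovich \cite{Kh} proved a related theorem on finite nilpotent groups. Ring operations are translated into geometry by von Staudt's constructions. We perform them in the Hjelmslev planes around a point of a building, which were studied by Hanssens and Van Maldeghem \cite{HVM}.

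\medskip
Section \ref{S1} contains definitions and the facts we quote. Dimension two is treated in Section \ref{S2}. We pass from machines to skew fields in Section \ref{S3}, to buildings of type $A_2$ in Section \ref{S4}, and to higher rank in Section \ref{S5}.

\section{Systems of distance conditions}\label{S1}

\subsection{Definitions and basic properties}

\begin{notation}
Let $\RS$ be a reduced irreducible crystallographic root system, $\sW$ its Weyl group, and $E$ its rational span with an invariant rational scalar product. Let $\Lambda\neq0$ be a divisible ordered abelian group. The model space is $\A=E\otimes\Lambda$, and $W=\A\rtimes\sW$. We write $C$ for the closed fundamental Weyl chamber and $v^+$ for the element of $\sW v$ in $C$. A subset of $\A$ is \emph{convex} if it is a finite intersection of sets $\{\alpha\geq\lambda\}$ with $\alpha\in\RS$ and $\lambda\in\Lambda$.
\end{notation}

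A \emph{generalized affine building} \cite[5.1]{Hit} is a set $X$ with a family of injective charts $\A\to X$, whose images are the apartments, subject to the following axioms.
\begin{itemize}
\item[(A1)] The family is stable under precomposition with $W$.
\item[(A2)] If the images of charts $f,g$ meet, then $f^{-1}(g(\A))$ is convex, and $g^{-1}f$ agrees on it with an element of $W$.
\item[(A3)] Any two points lie in an apartment.
\item[(A4)] Any two Weyl chambers have sub-Weyl chambers in a common apartment.
\item[(A5)] For each apartment $A$ and $x\in A$ there is a distance non-increasing retraction $X\to A$ whose fibre over $x$ is $\{x\}$.
\item[(A6)] Three apartments that meet pairwise in half-apartments have a common point.
\end{itemize}
Using the full group $W$ is no restriction, since one may always add all translates of the charts. We call $X$ \emph{Euclidean} if $\Lambda=\R$. By (A2) and (A3) the formula $d(f(u),f(u'))=(u'-u)^+$ defines the \emph{vector distance} $d\colon X\times X\to C$.

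The germs of Weyl chambers at a point $x$ form a spherical building $\Delta_xX$ of type $\RS$, the \emph{residue}. Taking germs is an epimorphism from the building at infinity $\partial X$ onto $\Delta_xX$; see \cite[5.17, 5.19]{Hit}.

\begin{definition}
A \emph{system} is a finite Boolean combination of homogeneous rational linear inequalities in the coordinates of vectors $d_{kl}$, $1\leq k,l\leq n$. It is \emph{solvable in $X$} if it holds with $d_{kl}=d(x_k,x_l)$ for some $x_1,\dots,x_n\in X$.

An \emph{embedding} of $X$ in a building $X'$ over $\Lambda'$ consists of an embedding $e\colon\Lambda\to\Lambda'$ of ordered groups and a map $\varphi\colon X\to X'$ with $d(\varphi x,\varphi y)=(1\otimes e)\,d(x,y)$.
\end{definition}

We view a building as a first order structure with sorts for $\Lambda$, for points and for charts. There are function symbols for evaluating a chart, for $d$, and for the retractions. In (A2) one half-space per root suffices, so all axioms are first order. A class of buildings is \emph{recursively axiomatized} if it is defined by a recursively enumerable set of further sentences. G\"odel's completeness theorem gives the next lemma.

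\begin{lemma}\label{re}
The systems that are solvable in no member of a recursively axiomatized class form a recursively enumerable set.
\end{lemma}

\begin{lemma}\label{ultra}
Let $\mathcal B$ be a class of Euclidean buildings. Then $X$ embeds in an ultraproduct of members of $\mathcal B$ if and only if every system solvable in $X$ is solvable in a member of $\mathcal B$.
\end{lemma}
\begin{proof}
Necessity is \L o\'s's theorem. For sufficiency, consider the pairs formed by a finite subset of $X$ and a system which it satisfies. They form a directed set. Solve each of these systems in a member of $\mathcal B$, and take an ultrafilter containing all final segments. This gives a map $\varphi$ from $X$ to the ultraproduct which preserves the truth of every system.

Fix a simple root $\alpha$. Every $\lambda\geq0$ has the form $\alpha(d(x,y))$, and we put $e(\lambda)=\alpha(d(\varphi x,\varphi y))$. As $\varphi$ preserves systems, $e$ is well defined, additive and strictly increasing, and it is compatible with all coordinates of all distances.
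\end{proof}

\subsection{Parallel sets}\label{complete}

Every Euclidean building embeds in a metrically complete one of the same type \cite{SS,Struyve}. With its maximal atlas, the latter is a building in the sense of Kleiner and Leeb \cite{KL}, by \cite{Parreau}. We call such buildings \emph{complete}.

Let $X$ be complete, let $\zeta\neq0$ be dominant, and let $\ell$ be an oriented line of direction $\zeta$ with ends $\xi^\pm$. The union $P$ of all lines parallel to $\ell$ is a subbuilding. Its apartments are those with $\xi^\pm$ at infinity. We call a chart of such an apartment \emph{adapted} if it takes the direction $\zeta$ to $\xi^+$. There is a splitting $P=Y\times F$, where $F$ is flat and $Y$ is a complete building whose type is the system of roots orthogonal to $\zeta$; see \cite[4.8]{KL}. If $\zeta$ is regular, $P$ is a single apartment.

The following is a version of the description of diamonds by Kapovich, Leeb and Porti \cite{KLP}.

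\begin{lemma}\label{chain}
Let $x_0,\dots,x_k\in X$, where $x_0$ and $x_k$ lie on $\ell$ in this order. Suppose that
$$\sum_{i=1}^k\langle d(x_{i-1},x_i),\zeta\rangle=\langle d(x_0,x_k),\zeta\rangle .$$
Then all $x_i$ lie in $P$, and for each $i$ there is an adapted chart in which $x_i-x_{i-1}=d(x_{i-1},x_i)$.
\end{lemma}
\begin{proof}
Let $b^\pm$ be the Busemann functions of $\xi^\pm$ vanishing at $x_0$, and put $h^\pm=\mp|\zeta|\,b^\pm$. On a segment $[x,y]$ parametrized by $[0,1]$, both functions are piecewise affine with slopes $\langle w\,d(x,y),\zeta\rangle$, $w\in\sW$. Hence
$$h^\pm(y)-h^\pm(x)\leq\langle d(x,y),\zeta\rangle .$$
Equality holds for $(x_0,x_k)$, and therefore for every pair $(x_{i-1},x_i)$. So $b^++b^-$ vanishes at $x_i$, which means that $x_i\in P$.

Choose an adapted chart containing $x_{i-1}$ and $x_i$ in which $v=x_i-x_{i-1}$ is non-negative on the simple roots orthogonal to $\zeta$. We have seen that $\langle v,\zeta\rangle=\langle v^+,\zeta\rangle$. For any other simple root $\alpha$ this gives $\langle s_\alpha v,\zeta\rangle\leq\langle v,\zeta\rangle$, so $\alpha(v)\geq0$. Thus $v=v^+$.
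\end{proof}

\section{Buildings of dimension two}\label{S2}

In this section $\RS$ has rank two and $\sW$ has order $2m$.

\subsection{Patterns}

\begin{definition}
A \emph{pattern} over $\Lambda$ consists of a finite set $J$ and convex sets $K_{ij}\subset C$ containing $0$, for $i,j\in J$, such that
$$K_{ii}=C,\qquad K_{ij}=K_{ji},\qquad K_{ij}\cap K_{jk}\subset K_{ik}.$$
Its \emph{space} $Z$ is obtained from $J\times C$ by identifying $(i,u)$ with $(j,u)$ whenever $u\in K_{ij}$.

The \emph{local graph} at $(i,u)$ is made from the pairs $(j,\gamma)$, where $u\in K_{ij}$ and $\gamma\subset C$ is the germ at $u$ of a Weyl chamber (an edge) or of a panel (a vertex). Here $(j,\gamma)$ is identified with $(k,\gamma)$ if $\gamma\subset K_{jk}$. The pattern is \emph{admissible} if no local graph has a cycle of length less than $2m$.

A \emph{flat} is an injective map $\phi\colon\A\to Z$ of the following form. There are convex sets $B_j$ covering $\A$ and elements $w_j\in W$, for $j\in J$, such that $w_jB_j\subset C$ and $\phi(u)=(j,w_ju)$ on $B_j$.

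A \emph{marking} consists of points $z_1,\dots,z_n\in Z$, flats $\phi_{kl}$, and points $u_{kl},u'_{kl}\in\A$ with $\phi_{kl}(u_{kl})=z_k$ and $\phi_{kl}(u'_{kl})=z_l$. Its \emph{distances} are the vectors $(u'_{kl}-u_{kl})^+$.
\end{definition}

\begin{prop}\label{topattern}
The distances between any $n$ points of a generalized affine building $X$ are the distances of a marked admissible pattern over the same group $\Lambda$.
\end{prop}
\begin{proof}
Fix $o\in X$ and choose an apartment $A_{kl}$ through $x_k$ and $x_l$. By \cite[Lemma C.4]{Hit}, an apartment $A$ is covered by the finitely many Weyl chambers at $o$ whose classes lie in $\partial A$. So there are finitely many Weyl chambers $S_j$ at $o$ which cover all $A_{kl}$. Let $f_j\colon C\to S_j$ be the restriction of a chart. Its inverse is $d(o,\cdot)$. Therefore
$$K_{ij}=\{u\in C: f_i(u)=f_j(u)\}$$
equals $f_i^{-1}(S_j)$, which is convex by (A2). These sets form a pattern, and the $f_j$ identify its space with $\bigcup S_j$.

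If two germs $f_j(\gamma)$ and $f_k(\gamma')$ coincide, then applying $d(o,\cdot)$ shows that $\gamma=\gamma'\subset K_{jk}$. So each local graph embeds in a residue of $X$. The residues are generalized $m$-gons, hence the pattern is admissible. By (A2) the charts of the $A_{kl}$ are flats, and they provide the marking.
\end{proof}

A marked pattern is described by discrete data together with finitely many elements of $\Lambda$. The discrete data, which we call the \emph{shape}, are the set $J$, the roots used to define the convex sets, the linear parts of the $w_j$, and the labels in $J$ of the points $z_k$. There are countably many shapes.

For a fixed shape $\sigma$, all conditions above are first order conditions on the parameters in $\Lambda$. The theory of non-trivial divisible ordered abelian groups is complete and has effective quantifier elimination \cite[3.1]{Marker}. So we can compute a system $\Sigma_\sigma$ whose solutions over any $\Lambda$ are exactly the distances of the marked admissible patterns of shape $\sigma$.

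\subsection{Free completion}

A \emph{typed complex} is a pure two-dimensional simplicial complex whose triangles are copies of the fundamental alcove, glued so as to respect vertex types. We write $\pi/m_v$ for the angle of a triangle at the vertex $v$.

\begin{lemma}\label{free}
Let $Z$ be a countable simply connected typed complex in which the link of each vertex $v$ has girth at least $2m_v$. Then $Z$ is a subcomplex of a thick simplicial building of type $\RS$.
\end{lemma}
\begin{proof}
Every such complex is CAT(0) by \cite[II.5]{BH}. We enlarge it by two moves.
\begin{itemize}
\item[(a)] Attach a triangle with a new vertex along an edge.
\item[(b)] Let $u,u'$ be vertices of the link of $v$ whose distance there is greater than $m_v$, possibly infinite. Suppose that their types allow a path of length $m_v-1$ between them. Add such a path, with new inner vertices, together with its cone to $v$.
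\end{itemize}
If $m_v=2$, move (b) adds the edge $uu'$. This edge is new: the path $uvu'$ is a local geodesic, hence the only geodesic from $u$ to $u'$.

Both moves attach a disc along an arc, so they preserve simple connectivity. Links of new vertices are paths. In (b), the new cycles in the link of $v$ have length at least $(m_v+1)+(m_v-1)$. All other links receive at most a pendant edge. So the hypotheses are preserved.

Perform countably many moves in such a way that every edge eventually lies in three triangles, and every pair as in (b) is eventually at distance at most $m_v$. The union is simply connected. Its links are thick bipartite graphs of girth at least $2m_v$ and diameter at most $m_v$, that is, thick generalized $m_v$-gons. By Tits' local characterization (\cite{Tits81}, \cite[Chapter 4]{Ronan}) a simply connected typed complex with such links is a building.
\end{proof}

\begin{prop}\label{frompattern}
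A positive multiple of every rational solution of $\Sigma_\sigma$ is the tuple of distances between $n$ special vertices of a thick simplicial building.
\end{prop}
\begin{proof}
Take a marked admissible pattern over $\Q$ with the given distances. The same parameters define a marked admissible pattern over $\R$. After multiplying them by a positive integer, all its convex sets are subcomplexes of the affine Coxeter complex. We may also assume that all translation parts and marked points lie in the co-root lattice.

The space $Z$ is then a typed complex. It is simplicial because $K_{ij}$ contains a simplex as soon as it contains its vertices. It is contractible by $(j,u)\mapsto(j,tu)$, since each $K_{ij}$ is convex and contains $0$. The metric link of a vertex is its local graph with edges of length $\pi/m$, so it has no cycle shorter than $2\pi$. By Lemma \ref{free}, $Z$ lies in a thick simplicial building.

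Each flat is an injective type preserving simplicial map of the Coxeter complex. It takes a minimal gallery to a non-stammering gallery of the same reduced type. So it preserves Weyl distances and is a chart of the complete apartment system. Hence $d(z_k,z_l)=(u'_{kl}-u_{kl})^+$.
\end{proof}

\begin{thm}\label{two}
Let $\RS$ have rank two. For every $n$ one can compute a system $\Sigma_n$ that holds for all $n$-tuples in all generalized affine buildings of type $\RS$. Every real solution of $\Sigma_n$ occurs in a Euclidean building, and a positive multiple of every rational solution occurs in a thick simplicial building.
\end{thm}
\begin{proof}
By Proposition \ref{topattern}, every $n$-tuple satisfies some $\Sigma_\sigma$. By compactness, the building axioms prove that one of finitely many $\Sigma_\sigma$ holds. We find such a disjunction $\Sigma_n$ by searching through proofs. Proposition \ref{frompattern} applies to its rational solutions.

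A real solution is a limit of rational solutions. Realize these in rescaled simplicial buildings. Their ultralimit based at the first point is a Euclidean building of type $\RS$ by \cite[5.1]{KL}, and it contains the limit configuration.
\end{proof}

\section{Machines and valued skew fields}\label{S3}

A \emph{two-counter machine} $M$ has a finite set $Q$ of states, with an initial state $q_0$ and a final state. Each non-final state $q$ carries one instruction of one of the following forms, where $i\in\{1,2\}$.
\begin{itemize}
\item[(I)] Increase counter $i$ and go to $q'$.
\item[(D)] If counter $i$ is positive, decrease it and go to $q'$. Otherwise go to $q''$.
\end{itemize}
We start $M$ with both counters zero. The machines that never halt do not form a recursively enumerable set \cite{Minsky}.

\begin{notation}\label{polys}
Take non-commuting variables $c,t_1,z_1,t_2,z_2,u_1,u_2,u_3$ and $y_q$ for $q\in Q$. Write $x\cdot y=[x,y]=xy-yx$, and let a word act letter by letter, so that $xx'\cdot y=[x,[x',y]]$. Consider the relations
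\begin{gather*}
[c,t_i]=[c,z_i]=0,\qquad [t_1,t_2]=[t_1,z_2]=[z_1,t_2]=[z_1,z_2]=0,\\
y_q=ct_i\cdot y_{q'}\quad\text{for each instruction (I)},\\
t_i\cdot y_q=c\cdot y_{q'},\qquad z_i\cdot y_q=cz_i\cdot y_{q''}\quad\text{for each instruction (D)}.
\end{gather*}
Write them as $f_1=\dots=f_k=0$, and put
$$g=z_1z_2\cdot y_{q_0},\qquad h=\big[[u_1,u_2]^2,u_3\big].$$
\end{notation}

\begin{lemma}\label{stop}
Let $D$ be a skew field with a valuation $\nu\colon D\to\R\cup\{\infty\}$, and let $r>0$. Suppose that the variables have values in the valuation ring such that $\nu(c)>0$, $\nu(f_j)\geq r$ for all $j$, and $\nu(g)<r$. Then $M$ halts.
\end{lemma}
\begin{proof}
Work modulo the two-sided ideal $\{\nu\geq r\}$, where the relations hold. To a configuration $\kappa=(q,k_1,k_2)$ attach the element
$$g(\kappa)=z_1t_1^{k_1}z_2t_2^{k_2}\cdot y_q .$$
If $M$ passes from $\kappa$ to $\kappa'$, the relations give $g(\kappa)=c\cdot g(\kappa')$. So if $M$ runs for $n$ steps, then $g$ is congruent to an element of valuation at least $n\nu(c)$. This forces $n\nu(c)<r$. Since $\R$ is archimedean, $n$ is bounded.
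\end{proof}

\begin{lemma}\label{field}
If $M$ halts, there are a discretely valued skew field $D$ and values of the variables in its valuation ring such that $\nu(c)>0$, all $f_j$ vanish, and $g,h\neq0$.
\end{lemma}
\begin{proof}
Let $S$ be the direct product of the free monoids on $\{c\}$, $\{t_1,z_1\}$ and $\{t_2,z_2\}$. On the $S$-set $S\times Q$ consider the equivalence relation generated by
$$(s,q)\sim(sct_i,q')\ \text{ for (I)},\qquad (st_i,q)\sim(sc,q'),\quad (sz_i,q)\sim(scz_i,q'')\ \text{ for (D)},$$
where $s\in S$. Let $\omega_0$ be the class of $(z_1z_2,q_0)$.

Read $(c^nz_1t_1^{k_1}z_2t_2^{k_2},q)$ as the configuration $(q,k_1,k_2)$ at time $n\geq0$. A generating relation takes a pair of this form to another one, by a forward or backward step of $M$. Suppose that $M$ halts at time $N$. As $M$ is deterministic, every member of $\omega_0$ reaches the same final configuration at time $N$. So it has $n\leq N$ and $k_1,k_2\leq2N$, and $\omega_0$ is finite.

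Consequently the set $\Omega$ of classes $\omega$ with $\omega_0\in S\omega$ is finite. Let $S$ act on the vector space $\Q\Omega$, with classes outside $\Omega$ counted as zero. All long words act as zero, because the words occurring in $\omega_0$ have bounded length.

Add a basis vector $e_0$ which is killed by the five generators of $S$. Let $y_q$ kill $\Q\Omega$ and send $e_0$ to the class of $(1,q)$. For $s\in S$, the iterated commutator $s\cdot y_q$ then kills $\Q\Omega$ and sends $e_0$ to the class of $(s,q)$. So all $f_j$ vanish and $g\neq0$. In a suitable basis these operators lie in the Lie algebra $\mathfrak n$ of strictly upper triangular rational matrices, whose size we may take to be at least four.

The enveloping algebra of $\mathfrak n$ is a noetherian domain, so it has a skew field of fractions $D_0$. Put $D=D_0((T))$, with $T$ central. The assignment $E_{ij}\mapsto T^{j-i}E_{ij}$ embeds $\mathfrak n$ as a Lie algebra in the maximal ideal. Since $g$ and the $f_j$ are Lie polynomials, their vanishing or non-vanishing is preserved. Finally take $(u_1,u_2,u_3)=(E_{12},E_{23},E_{34})$ in $D_0$. Then $h=2E_{13}E_{14}\neq0$.
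\end{proof}

\section{Arithmetic in buildings of type $A_2$}\label{S4}

\subsection{Points and lines at a finite level}

\begin{notation}
Let $Y$ be a complete Euclidean building of type $A_2$, let $o\in Y$ and $r>0$. Let $\alpha_1,\alpha_2$ be the simple roots and $\varpi_1,\varpi_2$ the dual basis. The vertices of $\partial Y$ in direction $\varpi_1$ are the \emph{ideal points}, and the others are the \emph{ideal lines}.

An element $p\in Y$ with $d(o,p)=r\varpi_1$ is an \emph{$r$-point}, and an element $l$ with $d(o,l)=r\varpi_2$ is an \emph{$r$-line}. They are \emph{incident} if $d(p,l)=r\varpi_1$, and \emph{opposite} if $d(p,l)=2r\varpi_2$. For an ideal point or line $p$, its \emph{truncation} $p_r$ is the $r$-point or $r$-line on the ray from $o$ to $p$. Germs are taken at $o$.
\end{notation}

Truncation preserves incidence. An $r$-point and an $r$-line are opposite exactly if their germs are opposite. Otherwise their germs are incident.

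\begin{lemma}\label{join}
Let $p,q$ be ideal points with different germs. Then $(p\vee q)_r$ is the only $r$-line incident with $p_r$ and $q_r$. The dual statement holds for meets.
\end{lemma}
\begin{proof}
The Weyl chambers at $o$ belonging to the flags $(p,p\vee q)$ and $(q,p\vee q)$ have distinct adjacent germs. So they lie in an apartment $A$ by \cite[5.22]{Hit}. In $A$ we see that $d(p_r,q_r)=r(\varpi_1+\varpi_2)$, which is regular. An $r$-line $l$ incident with both points satisfies
$$d(p_r,l)+d(l,q_r)=r\varpi_1+r\varpi_2 .$$
By Lemma \ref{chain} it lies in $A$ and equals $p_r+r\varpi_1$ in an adapted chart. This determines $l$.
\end{proof}

Fix a quadrangle $O,I,U,V$ in a projective plane. As usual, the coordinate ring is the set of points of $L=O\vee I$ other than $\infty=L\wedge(U\vee V)$, with $0=O$ and $1=I$. For elements $a,b,s$ put
$$(a,b)=(a\vee V)\wedge(b\vee U),\qquad (s)=(O\vee(1,s))\wedge(U\vee V).$$
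The ring operations are given by
\begin{align*}
sa+b&=L\wedge\Big(U\vee\big((a\vee V)\wedge((0,b)\vee(s))\big)\Big),\\
-1&=L\wedge\Big(V\vee\big((O\vee U)\wedge((0,1)\vee(1))\big)\Big).
\end{align*}
In every projective plane, and for all $a,b,s$, each of these joins and meets has two different arguments. In a Moufang plane the coordinate ring is an alternative division ring. It is therefore a skew field or an octonion algebra \cite[Chapters 19, 20]{TW}.

The next lemma is part of Tits' classification \cite{Tits86}. We include a proof for the form in which we need it.

\begin{lemma}\label{val}
Suppose that $\partial Y$ is Desarguesian. Let $D$ be the coordinate ring of an ideal quadrangle whose germs form a quadrangle. There is a real valuation $\nu$ on $D$, possibly trivial, such that $\nu(a)\geq0$ exactly if $a$ and $\infty$ have different germs. For such $a$ and every $r>0$, we have $a_r=O_r$ exactly if $\nu(a)\geq r$.
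\end{lemma}
\begin{proof}
Let $\mathcal T$ be the panel tree of $L$. Its ends are the points of $L$. For an ideal point $z$ not on $L$, the parallel set of the lines from $z$ to $L$ identifies $\mathcal T$ isometrically with the panel tree of $z$. On ends this is the perspectivity. So every projectivity of $L$ comes from an isometry of $\mathcal T$.

Let $H(a,b)$ be the value of a Busemann function of $\infty$ at the branch point of $a,b,\infty$, normalized by $H(0,1)=0$. Each projectivity $a\mapsto sa+b$ adds a constant to $H$. This defines a homomorphism from the affine group to $\R$. It kills the translations, which are commutators or of finite order. Hence $H(a,b)=\nu(b-a)$ for a homomorphism $\nu\colon D^*\to\R$. The ultrametric inequality holds because $\mathcal T$ is a tree.

For different points $p,q$ of $L$, the Weyl chambers at $o$ belonging to $(p,L)$ and $(q,L)$ share the ray towards $L$. By convexity they meet in a strip $\{0\leq\alpha_1\leq u\}$. Thus $p_r=q_r$ exactly if $r\leq u$. Measuring lengths in $\mathcal T$ by $\alpha_1$, the number $u$ is the length of the common part of the rays to $p$ and $q$ from the image $\bar o$ of $o$. Since $0,1,\infty$ have different germs, $\bar o$ is their branch point. Both assertions follow.
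\end{proof}

\subsection{The plane system}

Fix bracketings of the polynomials $f_j,g,h$ of Notation \ref{polys}. The formulas above give a finite program of joins and meets which computes them. It starts from $O,I,U,V$, the six lines joining these points, and one input point for each variable.

\begin{definition}
The system $\Pi_M$ has an unknown $o$ and one unknown for each point and line of the program. It says the following, where $r=\alpha_1(d(o,O))$.
\begin{itemize}
\item[(P1)] We have $r>0$, all points are $r$-points, and all lines are $r$-lines.
\item[(P2)] Each join and each meet is incident with its two arguments.
\item[(P3)] The join of any two of $O,I,U,V$ is opposite the other two.
\item[(P4)] Each input is incident with $L$ and opposite $U\vee V$. The input $c$ is not opposite $O\vee V$.
\item[(P5)] The outputs $f_j$ equal $O$. The outputs $g$ and $h$ differ from $O$.
\end{itemize}
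\end{definition}

\begin{prop}\label{plane}
\begin{enumerate}
\item If $M$ halts and $D$ is as in Lemma \ref{field}, then $\Pi_M$ is solvable in the building of $\mathrm{SL}_3(D)$, with $o$ the standard vertex.
\item If $\Pi_M$ is solvable in $Y$, then $\partial Y$ is a thick projective plane. If this plane is Moufang, then $M$ halts.
\end{enumerate}
\end{prop}
\begin{proof}
For the first part, run the program in the plane at infinity, with the standard quadrangle and the values from Lemma \ref{field}. Then truncate at a level $r>\max\{\nu(g),\nu(h)\}$.

Now take a solution in $Y$. By (P2) and (P3) the germs of $O,I,U,V$ form a quadrangle. Extend the four $r$-points to ideal points $\tilde O,\tilde I,\tilde U,\tilde V$. These form a quadrangle too, so $\partial Y$ and $\Delta_oY$ are thick. By Lemma \ref{join}, the six sides in the solution are the truncations of the six ideal sides.

Extend an input $a$ to an ideal point $a'$. Its germ lies on the germ of $L$, while the germ of $V$ does not. So the ideal lines $\tilde L$ and $a'\vee\tilde V$ have different germs. Their truncations are both incident with $a$. By Lemma \ref{join}, $a$ is the truncation of their meet $\tilde a$. By (P4), the germ of $\tilde a$ is not that of $\infty$.

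Run the program in $\partial Y$ on these ideal inputs. The germs run through the same program in $\Delta_oY$, so at each step the two arguments have different germs. By Lemma \ref{join} and induction, every element of the given solution is the truncation of its ideal counterpart.

Assume that $\partial Y$ is Moufang. By (P5) the ideal output $h$ is not zero. In an octonion algebra a commutator has trace zero, so its square is central and $h$ vanishes identically. Hence the coordinate ring is a skew field. By Lemma \ref{val}, conditions (P4) and (P5) give the hypotheses of Lemma \ref{stop}. So $M$ halts.
\end{proof}

\section{Buildings of dimension at least three}\label{S5}

We now place the plane system in the cross section of a parallel set. Two further points will force this cross section to have a Moufang boundary.

\subsection{The system of a machine}

\begin{notation}
Let $\RS$ have rank at least three. Choose simple roots $\alpha_1,\alpha_2,\alpha_3$ forming a path in the Dynkin diagram, with a simple bond between the first two. Put $\beta=\alpha_3$ if the second bond is simple, and $\beta=s_{\alpha_3}\alpha_2$ if it is double. In both cases $\alpha_1,\alpha_2,\beta$ is a basis of a root system of type $A_3$, in which $\beta$ is an end node.

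Let $E_0$ be the span of $\alpha_1,\alpha_2$, and regard $\varpi_1,\varpi_2$ as elements of $E_0$. Choose a rational dominant vector $\zeta\perp E_0$ which is positive on all other simple roots. Take it so long that $\zeta+v$ is dominant whenever $v\in E_0$ satisfies $\alpha_1(v),\alpha_2(v)\geq0$ and $|v|\leq2|\varpi_1|$.

The root $\beta$ is orthogonal neither to $\zeta$ nor to $E_0$. So there is a rational $\eta\in E_0$ with $|\eta|\leq|\varpi_1|$ and $\beta(\eta)\beta(\zeta)>0$. Then
\begin{equation}\label{obtuse}
\langle s_\beta\zeta,\eta\rangle<0 .
\end{equation}
\end{notation}

\begin{definition}
Add to $\Pi_M$ one unknown $y$, subject to no condition. The system $\Sigma_M$ has two unknowns $p^0,p^1$ for each unknown $p$ of $\Pi_M$, and three more unknowns $x_-,x_+,x'$. It says the following.
\begin{itemize}
\item[(S1)] $d(x_-,x_+)=3r\zeta$ with $r>0$. This defines $r$.
\item[(S2)] For all $p,q$, the vectors $d(x_-,p^0)$, $d(p^0,q^1)$ and $d(q^1,x_+)$ lie in $r\zeta+E_0$. Moreover $d(p^0,p^1)=d(x_-,o^0)=r\zeta$.
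\item[(S3)] The vectors $d_{pq}=d(p^0,q^1)-r\zeta$ satisfy $\Pi_M$, with the same $r$.
\item[(S4)] $d(x_-,x')=3r\zeta$, \ $d(o^0,x')=2r\zeta$, \ $d(o^0,y^0)=r\eta^+$, \ and $d(y^0,x')=r(2s_\beta\zeta-\eta)^+$.
\end{itemize}
\end{definition}

\begin{thm}\label{halt}
Let $\RS$ have rank at least three. The system $\Sigma_M$, which is computable from $M$, is solvable in a Euclidean building of type $\RS$ if and only if $M$ halts.
\end{thm}
\begin{proof}
Suppose that $M$ halts, and let $D$ be as in Lemma \ref{field}. Model the building of $\mathrm{SL}_4(D)$ on the real span of $\alpha_1,\alpha_2,\beta$, and take its product with the orthogonal complement. Precomposing the charts with $W$ makes this a Euclidean building $X$ of type $\RS$.

The parallel set of the line $\R\zeta$ in the standard apartment is $Y\times E_0^\perp$, where $Y$ is the building of $\mathrm{SL}_3(D)$. Solve $\Pi_M$ in $Y$ by Proposition \ref{plane}, let $y=r\eta$, and put
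$$p^0=(p,0),\quad p^1=(p,r\zeta),\quad x_-=(o,-r\zeta),\quad x_+=(o,2r\zeta).$$
Then (S1)--(S3) hold by the choice of $\zeta$.

The wall $\beta=0$ divides the standard apartment into a half $H_-$ containing $x_-$ and a half $H_+$ containing $x_+$ and $y^0$. It bounds a third half-apartment $H'$. Let $x'$ be the point $2r\zeta$ of the apartment $H_-\cup H'$. In the apartment $H_+\cup H'$ the same point is $2rs_\beta\zeta$. So (S4) holds.

\medskip
Conversely, take a solution in a Euclidean building $X$. We may assume that $X$ is complete, by Section \ref{complete}. Extend $[x_-,x_+]$ to a line $\ell$. Its parallel set is $P=Y\times F$, with $Y$ of type $A_2$.

By (S1) and (S2), Lemma \ref{chain} applies to every chain $x_-,p^0,q^1,x_+$. So all these points lie in $P$, all $p^0$ have the same $F$-coordinate, and $o^0$ lies on $\ell$. Also $p^0$ and $p^1$ have the same $Y$-coordinate, which we call $p$. The vector distance from $p$ to $q$ in $Y$ is $d(p^0,q^1)-r\zeta$. By (S3) we have solved $\Pi_M$ in $Y$. By Proposition \ref{plane}, $\partial Y$ is thick, and it remains to show that it is Moufang.

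The space $X$ is the product of a Euclidean space and of buildings $X_i$ whose boundaries, for suitable smaller Weyl groups, are thick and irreducible \cite[3.3, 3.7, 4.3, 4.9]{KL}. Accordingly $P$ is the product of a Euclidean space and of the parallel sets of the projections of $\ell$ to the $X_i$. If such a projection is a point, its parallel set is understood to be $X_i$. The boundary of the cross section of each of these parallel sets is a residue of $\partial X_i$.

The factor $Y$ of $P$ is irreducible, so it comes from a single factor of $X$, say $X_1$. Then $\partial Y$ is a residue of $\partial X_1$. If $\dim X_1\geq3$, it is Moufang by Tits' theorem on the irreducible rank two residues of thick irreducible spherical buildings of rank at least three \cite[Chapter 11]{Weiss}.

Otherwise $X_1=Y$, and $\ell$ projects to a point of $X_1$. By (S2) and (S4), the geodesic $[x_-,x']$ extends $[x_-,o^0]\subset\ell$. So $x'$ and $o^0$ have the same $X_1$-coordinate. On the other hand, $y^0$ and $o^0$ differ only in that coordinate. Hence
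$$|d(y^0,x')|^2=|d(o^0,y^0)|^2+|d(o^0,x')|^2=r^2\big(|\eta|^2+4|\zeta|^2\big).$$
By (S4) and \eqref{obtuse} the left hand side is strictly larger. So this case does not occur.
\end{proof}

\subsection{Proof of the main result}

\begin{thm}\label{main}
Let $\RS$ be an irreducible crystallographic root system.
\begin{enumerate}
\item If $\RS$ has rank at most two, every generalized affine building of type $\RS$ embeds in an ultraproduct of thick simplicial buildings of type $\RS$.
\item If $\RS$ has rank at least three, some generalized affine building of type $\RS$ embeds in no ultraproduct of Euclidean buildings of type $\RS$. Such a building exists in every recursively axiomatized class that contains the Euclidean buildings of type $\RS$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma$ be a system in $n$ points which is solvable in a building over $\Lambda$. In rank one, the points span a finite tree. Its edge lengths can be replaced by positive integers so that $\Sigma$ still holds, and the result lies in a thick simplicial tree. In rank two, the conjunction of $\Sigma$ and $\Sigma_n$ has a solution over $\Lambda$, hence over $\Q$. As $\Sigma$ is homogeneous, Theorem \ref{two} shows that it is solvable in a thick simplicial building. Lemma \ref{ultra} gives the first part.

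Now let the rank be at least three, and let $\mathcal K$ be a class as in the second part, for example the class of all buildings of type $\RS$. By Lemma \ref{re}, the machines $M$ for which $\Sigma_M$ has no solution in $\mathcal K$ form a recursively enumerable set. By Theorem \ref{halt}, none of them halts. But the set of all machines that never halt is not recursively enumerable.

So there is a machine $M$ which never halts although $\Sigma_M$ is solvable in some $X\in\mathcal K$. By Theorem \ref{halt}, $\Sigma_M$ is solvable in no Euclidean building of type $\RS$. By Lemma \ref{ultra}, $X$ is as required.
\end{proof}

\subsection{Loose ends}

In type $A_n$ with $n\geq3$, the first half of the proof of Theorem \ref{halt} works verbatim in the building of $\mathrm{SL}_{n+1}(D)$. Thickness of the building at infinity is a first order condition. So in this type there are counterexamples with thick building at infinity. In the other types we used buildings that are not thick, and we make no claim about the thick ones.

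The counterexamples come from the completeness theorem, and we have not exhibited a small one. We have also not treated the non-crystallographic types, among them the type $I_2(8)$ of the Ree buildings in \cite{Hit}. Proposition \ref{topattern} holds for all dihedral groups, but Lemma \ref{free} would have to be replaced by a non-discrete completion in the manner of \cite{BK}.

\end{document}
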